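\documentclass{amsart}

\usepackage{geometry,amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\FPNP}{\mathsf{FP}^{\mathsf{NP}}}
\newcommand{\eps}{\varepsilon}

\title{Chip-firing and integer programming on M-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that chip-firing on M-matrices is universal for integer programming
over simplices. Given any strongly connected digraph on $n$ vertices and any
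lattice of rank $n-1$, we replace the edges by bundles of nearly equal size so
that the Laplacian lattice approximates the given lattice up to scale. After a
sink is attached, energy minimization finds the lexicographically least
lattice point of a simplex.

We use this to determine the complexity of the basic problems of directed
chip-firing. Recognizing $z$-superstable, critical or recurrent configurations
is $\coNP$-complete, as is the reachability problem of Bj\"orner and Lov\'asz.
Energy minimization and stabilization are $\FPNP$-complete. The minimum
critical configuration, minimum infinite game and rank problems are complete
for the second level of the polynomial hierarchy. All of these results hold
for simple planar digraphs. They also hold for multigraphs supported on any
efficiently constructible sequence of strongly connected digraphs of growing
order, such as paths.
\end{abstract}

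\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Chip-firing arose in the study of sandpiles \cite{Dhar} and of games on graphs
\cite{BLS}, and it underlies the divisor theory of graphs \cite{BN}. Chips are
placed on the vertices of a graph, and a vertex with enough chips may fire by
sending one along each outgoing edge. In the presence of a sink, each class of
configurations modulo firing has two distinguished representatives, one
\emph{critical} and one \emph{superstable}.

On an undirected graph these representatives are easy to work with. Dhar's
burning algorithm \cite{Dhar} recognizes them. They are in explicit bijection
with spanning trees, and Merino \cite{Merino} showed that the Tutte polynomial
counts them by degree. Baker and Shokrieh \cite{BS} characterized superstable
configurations as minimizers of an energy and used this to compute them
efficiently.

Guzm\'an and Klivans \cite{GK} carried existence, uniqueness, duality and
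energy minimization over to M-matrices, the avalanche-finite systems of
Gabrielov \cite{gabe}. These include all digraphs with a global sink, and the
energy minimizers are the \emph{$z$-superstable} configurations. Efficient
algorithms have not followed. Directed games can be exponentially long
\cite{Eriksson}, and so can the directed burning algorithms of \cite{Speer}
and \cite{Asadi}.

The algorithmic questions go back to Bj\"orner and Lov\'asz \cite{BL}. They
considered whether a game halts, whether one configuration can be reached from
another, and how few chips allow an infinite game. Halting was shown to be
$\NP$-complete by Farrell and Levine \cite{FL} for multigraphs, and recently
by Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'adal \cite{BDJO} for simple
digraphs, by way of weighted rings. Hujter, Kiss and T\'othm\'er\'esz
\cite{HKT} placed reachability in $\coNP$ and left open its hardness and that
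of recurrence. T\'othm\'er\'esz \cite{Toth} proved that on multigraphs neither
has a polynomial algorithm unless $\NP=\coNP$. Finding a minimum critical
configuration \cite{PP} and computing the rank of a divisor \cite{KT} are
known to be $\NP$-hard.

We settle the complexity of these problems with one construction. Fix
\emph{any} strongly connected digraph $G$ on $n$ vertices, and replace each
edge leaving $v$ by $m_v$ parallel edges. We show that nearly equal numbers
$m_v$ can be chosen so that the Laplacian lattice approximates any prescribed
lattice of rank $n-1$, and so that the game visits its points in lexicographic
order (Theorem~\ref{thm:lattice}). Energy minimization then solves integer
programs over simplices (Theorem~\ref{thm:universal}). We obtain the following
classification.

\begin{center}
\begin{tabular}{lll}
Is a configuration $z$-superstable? Is it critical? & $\coNP$-complete & Theorem~\ref{thm:energy}\\
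Find the energy minimizer, or the stabilization. & $\FPNP$-complete & Theorem~\ref{thm:energy}\\
Is a configuration recurrent? Is it reachable from another? & $\coNP$-complete & Theorem~\ref{thm:reach}\\
Is there a critical configuration with at most $d$ chips? & $\Sigma_2^p$-complete & Theorem~\ref{thm:degree}\\
Is there an infinite game with at most $d$ chips? & $\Sigma_2^p$-complete & Theorem~\ref{thm:degree}\\
Is the rank of a configuration at least $d$? & $\Pi_2^p$-complete & Theorem~\ref{thm:degree}
\end{tabular}
\end{center}

Each line holds for simple planar digraphs. Each line also holds when $G$ is
prescribed in advance, say as a path, a cycle, a grid or a complete graph, and
the multiplicities agree to within a factor $1+2^{-n}$. By contrast, if $G$ is
undirected and the multiplicities agree exactly, then the first and third
lines are solvable in polynomial time \cite{Dhar,HKT}. It follows that, unless
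the polynomial hierarchy collapses, the burning algorithm, the bijections with
spanning trees and Merino's theorem have no efficient counterparts for
M-matrices (Corollary~\ref{cor:trees}).

Several earlier ideas are close to ours. Perkinson, Perlman and Wilmes
\cite{PPW} realized every full-rank integer lattice exactly as a Laplacian
lattice, and \cite{FL} combines their construction with a hardness result of
Amini and Manjunath \cite{AM}. There the digraph depends on the lattice and
may have huge multiplicities. Lagarias \cite{Lagarias} proved the hardness of
simultaneous Diophantine approximation, which is a star-shaped system of
similar inequalities. That projections of $\bZ^n$ approximate every lattice of
rank $n-1$ follows from work of Schmidt \cite{Schmidt}, and our recursion
\eqref{rec} adapts the explicit construction of Sloane, Vaishampayan and Costa
\cite{SVC}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
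\section{M-matrices}\label{sec:M}

Let $L$ be a square integer matrix with positive diagonal and non-positive
off-diagonal entries. A \emph{configuration} is an integer vector $c$, and its
\emph{degree} $\deg c$ is the sum of its entries. Firing $v$ replaces $c$ by
$c-Le_v$, and is \emph{legal} if $c_v\ge L_{vv}$. Put $D_v=L_{vv}-1$. We call
$c$ \emph{stable} if $c\le D$. Inequalities between vectors and rounding of
vectors are taken entrywise, and a scalar added to a vector is added to each
entry. Two configurations are \emph{equivalent} if they differ by $Lz$ for an
integer vector $z$. A configuration is \emph{effective} if it is equivalent to
a non-negative one.

\begin{definition}
The matrix $L$ is an \emph{M-matrix} if it is invertible and $L^{-1}\ge0$. In
this case:
\begin{enumerate}
\item $f\ge 0$ is \emph{$z$-superstable} if no non-zero integer vector $z\ge0$
satisfies $f-Lz\ge0$;
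\item $f\ge0$ is an \emph{energy minimizer} if it minimizes
$\|L^{-1}g\|_2^2$ among the configurations $g\ge0$ equivalent to $f$;
\item a stable $c$ is \emph{critical} if it is obtained by legal firings from
a configuration $g\ge D+1$.
\end{enumerate}
\end{definition}

\begin{proposition}[\cite{GK}]\label{prop:GK}
Let $L$ be an M-matrix. Every configuration $f$ is equivalent to a unique
$z$-superstable configuration $f^*$, which is the unique energy minimizer in
its class. A configuration $c$ is critical if and only if $D-c$ is
$z$-superstable. Moreover $f^*=f-Lz^*$, where $z^*$ is the entrywise greatest
integer solution of $Lz\le f$.
\end{proposition}

The last assertion is contained in the proof of \cite[Theorem 4.6]{GK}: if
$f^*-Lz\ge0$, then the same holds for the positive part of $z$, so $z\le0$.

We also use the \emph{least action principle}. If $z\ge0$ is integral and
$c-Lz$ is stable, then no legal sequence from $c$ fires any $v$ more than
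$z_v$ times. Indeed, if the firing vector $x$ so far has $x\le z$ and
$x_v=z_v$, then $(c-Lx)_v\le(c-Lz)_v\le D_v$. Thus the game from $c$ halts
exactly when such a $z$ exists, and the least such $z$ gives the
\emph{stabilization} $c-Lz$.

Our digraphs have no loops but may have parallel edges. They are \emph{simple}
if they have no parallel edges. The Laplacian $L_G$ has the out-degrees on its
diagonal, and $-(L_G)_{uv}$ is the number of edges from $v$ to $u$. Its
columns sum to zero. If $G$ has a global sink we delete the corresponding row
and column, which leaves an M-matrix with non-negative column sums. If $G$ is
strongly connected we delete nothing. The kernel of $L_G$ is then spanned by a
positive primitive integer vector, the \emph{period vector} \cite{BL}. Adding
multiples of it to $z$ shows that
\begin{equation}\label{halts}
\text{the game from $c$ halts if and only if $D-c$ is effective.}
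\end{equation}
For a positive integer vector $m$, the \emph{weighting} $G[m]$ is obtained by
replacing each edge leaving $v$ by $m_v$ parallel edges. Its Laplacian is
$L_G\diag(m)$.

Matrices and configurations are written in binary. The class $\FPNP$ consists
of the functions computable in polynomial time with an $\NP$ oracle.
Completeness for this class refers to polynomial-time reductions that make one
query \cite{Krentel}. For decision problems we use many-one reductions.

\begin{proposition}\label{prop:upper}
For M-matrices, $z$-superstability is in $\coNP$, and energy minimization and
stabilization are in $\FPNP$. All three are solvable in polynomial time if the
irreducible diagonal blocks of $L$ have bounded size.
\end{proposition}

\begin{proof}
A vector $z$ showing that $f\ge0$ is not $z$-superstable satisfies
$0\le z\le L^{-1}f$, so it has polynomial size. The vector $z^*$ maximizes
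$\deg z$ subject to $Lz\le f$. The firing vector of the stabilization
minimizes $\deg z$ subject to $z\ge0$ and $c-Lz\le D$. Both are integer
programs, so binary search with an $\NP$ oracle solves them. In block
triangular form the greatest or least solution can be found one block at a
time, since the off-diagonal entries are non-positive. For blocks of bounded
size each step takes polynomial time by Lenstra's algorithm \cite{Lenstra}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice Approximation}\label{sec:lattice}

In this section we show that the weightings of a single digraph approximate
all lattices. Let $G$ be strongly connected, with $n=r+1\ge2$ vertices and
period vector $p$. Let $\Lambda\subseteq\bZ^r$ be a lattice of rank $r$.

We write $\|\cdot\|$ for the maximum norm and for its operator norm. For
$\xi\in\bR^n$ let $\xi'=(\xi_1,\dots,\xi_r)$. For $x\in\bR^r$ let
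$\hat x=(x,-\deg x)\in\bR^n$. We write $x\succ0$ if $x\neq 0$ and its first
non-zero entry is positive. This defines the lexicographic order.

By the Hermite normal form, which is computable in polynomial time together
with its transformation matrix \cite{KB}, we have $\Lambda=B\bZ^r$ with $B$
lower triangular with positive diagonal. The first $r$ rows of $L_G$ are
independent. Hence there is also a unimodular matrix $V=[\,V_0\mid p\,]$ with
\begin{equation}\label{hnf}
L_GV_0\,\eta=-\widehat{Q\eta}\qquad(\eta\in\bR^r),
\end{equation}
where $Q$ is a lower triangular integer matrix with positive diagonal. Choose
a positive integer $q$ with $qB^{-1}$ integral, for instance $q=\det B$, and
set
\[
A=qB^{-1}Q .
\]
This is again a lower triangular integer matrix with positive diagonal. Let
$\kappa$ be an integer bounding $n$, $q$ and the norms of
$L_G,V,B,B^{-1},A,A^{-1}$. Given a rational $0<\delta\le\frac12$, put
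$T=\lceil\kappa^{10}/\delta\rceil$.

The construction is based on the recursion
\begin{equation}\label{rec}
\xi_{j+1}=T\,(A\xi')_j+y_j\qquad(1\le j\le r).
\end{equation}
Since $(A\xi')_j$ involves only $\xi_1,\dots,\xi_j$, the map
$(\xi_1,y)\mapsto\xi$ is a linear bijection $\bZ\times\bZ^r\to\bZ^n$. We first
show that the last entry of $\xi$ dominates the others.

\begin{lemma}\label{lem:growth}
Let $\xi\in\bZ^n$ satisfy \eqref{rec} with $\|y\|\le T/4$, and suppose
$\xi\succ0$. Then $\xi_n>0$ and
$\|V\xi-\xi_np\|\le 2\kappa\xi_n/T$. In particular every entry of $V\xi$ is
positive.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the first non-zero entry. We claim that for $j\ge i$ we have
$\xi_j\ge1$ and $0\le\xi_l\le2\xi_j/T$ for all $l<j$. This is clear for $j=i$.
If it holds for some $j\le r$, then $(A\xi')_j\ge(1-2\kappa/T)\xi_j$, so
\[
\xi_{j+1}\ge(T-2\kappa-T/4)\,\xi_j\ge(T/2)\,\xi_j ,
\]
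and it holds for $j+1$. Thus $\|\xi'\|\le2\xi_n/T$. The lemma follows from
$V\xi=\xi_np+V_0\xi'$ and $p\ge1$.
\end{proof}

\begin{theorem}\label{thm:lattice}
Given $G$, $\Lambda$ and $\delta$, one can compute in polynomial time a
rational vector $\mu$ with $|\mu_v/(qT)-1|\le\delta$ for all $v$, a positive
vector $\pi\in\bZ^n$, and a homomorphism $\sigma:\Lambda\to\bZ^n$, such that
$M=L_G\diag(\mu)$ has the following properties.
\begin{enumerate}
\item[(A1)] $M\pi=0$, and every vector of $\bZ^n$ is uniquely of the form
$\sigma(x)+j\pi$ with $x\in\Lambda$, $j\in\bZ$.
\item[(A2)] $\|M\sigma(x)-\hat x\|\le\delta\|x\|$ for all $x\in\Lambda$.
\item[(A3)] $|\sigma(x)_v|\le\delta\|x\|\,\pi_v$ for all $x\in\Lambda$ and all
$v$.
\item[(A4)] If $x\in\Lambda$, $x\succ0$ and $\|x\|\le1/\delta$, then every
entry of $\sigma(x)$ is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega$ be the solution of \eqref{rec} with $\omega_1=1$ and $y=0$. Put
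\[
\pi=V\omega,\qquad\beta_v=\omega_np_v/\pi_v,\qquad\mu=qT\beta .
\]
By Lemma~\ref{lem:growth}, $\pi$ is positive and
$|\beta_v-1|\le4\kappa/T\le\delta$. For $x\in\Lambda$ let $\xi$ be the
solution of \eqref{rec} with $\xi_1=0$ and $y=B^{-1}x$, and put
$\sigma(x)=V\xi$. All these numbers have polynomially many digits.

We have $M\pi=qT\omega_nL_Gp=0$. The rest of (A1) holds because
$(\xi_1,y)\mapsto V\xi$ is a bijection. For (A4), if $x\succ0$ then $y\succ0$
since $B$ is lower triangular with positive diagonal. If $y_i$ is the first
non-zero entry of $y$, then $\xi_1=\dots=\xi_i=0$ and $\xi_{i+1}=y_i>0$. Also
$\|y\|\le\kappa/\delta\le T/4$, so Lemma~\ref{lem:growth} applies.

For the remaining two properties we project $\xi$ along $\omega$. Let
$\tau=\xi_n/\omega_n$ and $\eta=T(\xi-\tau\omega)$. Then $\eta_n=0$,
$\eta_1=-T\tau$, and
\begin{equation}\label{split}
\sigma(x)=\tau\pi+T^{-1}V_0\eta' .
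\end{equation}
Subtracting $\tau$ times the recursion for $\omega$ from the recursion for
$\xi$ gives
\begin{equation}\label{eta}
A\eta'=-y+T^{-1}(\eta_2,\dots,\eta_n).
\end{equation}
Hence $\|\eta\|\le\kappa\|y\|+\kappa\|\eta\|/T$, and so
$\|\eta\|\le2\kappa^2\|x\|$. As $\pi_v\ge1$, equation \eqref{split} yields
$|\sigma(x)_v|\le4\kappa^3\|x\|\pi_v/T$, which proves (A3).

Multiplying \eqref{eta} by $B$ gives $\|qQ\eta'+x\|\le2\kappa^3\|x\|/T$. By
\eqref{hnf} and \eqref{split},
\[
M\sigma(x)=qL_G\diag(\beta)V_0\eta'
=-\widehat{qQ\eta'}+qL_G\bigl(\diag(\beta)-I\bigr)V_0\eta' .
\]
The first term is within $2\kappa^4\|x\|/T$ of $\hat x$, and the second has
norm at most $8\kappa^6\|x\|/T$. Since $\kappa\ge2$, the total error is at
most $\kappa^{10}\|x\|/T\le\delta\|x\|$.
\end{proof}

\noindent Clearing the denominators of $\mu$ turns $M$ into the Laplacian of a
weighting. Since rational lattices are dense, we obtain the following.

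\begin{corollary}
For every strongly connected digraph $G$ on $n\ge2$ vertices, the rescaled
Laplacian lattices of the weightings of $G$ are dense among the lattices of
rank $n-1$ in the hyperplane $\{\deg=0\}$.
\end{corollary}

\begin{example}\label{ex:cycle}
Let $G$ be the directed cycle $1\to2\to\dots\to n\to1$. We may take
$(V\xi)_v=\xi_n-(\xi_1+\dots+\xi_v)$ for $v\le r$ and $(V\xi)_n=\xi_n$. Then
$Q=I$.

Call $\Lambda$ a \emph{code lattice} if it contains $2\bZ^r$, so that it is
the preimage of a binary linear code. Take a basis of the code in reduced
echelon form. Let the $i$th column of $B$ be the $0/1$ basis vector with pivot
$i$ if there is one, and $2e_i$ otherwise. Then $(B^{-1}x)_i=x_i$ at a pivot
$i$. Elsewhere $(B^{-1}x)_j=\frac12(x_j-\sum_iB_{ji}x_i)$, with the sum over
the pivots. Thus for a cycle and a code lattice we may take $q=2$ and
$\kappa=2n$.

For instance, let $n=3$ and let $\Lambda$ be spanned by $(1,1)$ and $(0,2)$.
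The approximation is already visible at $T=100$. Here
$\omega=(1,200,19900)$ and $\pi=(19899,19699,19900)$. The vectors
$\sigma(1,1)=(100,99,100)$ and $\sigma(0,2)=(1,1,1)$ satisfy
\[
M\sigma(1,1)\approx(1.01,\,1.03,\,-2.03),\qquad
M\sigma(0,2)\approx(0.01,\,2.03,\,-2.04).
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complexity of chip-firing}

In Section~\ref{sec:models} we turn the matrix $M$ into a digraph, which can
be either a weighting of $G$ or a simple planar digraph.
Section~\ref{sec:energy} treats energy minimization,
Section~\ref{sec:reach} reachability, and Section~\ref{sec:degree} the
problems about degrees.

\subsection{Models}\label{sec:models}

Let $H$ be a digraph that is strongly connected or has a global sink, and let
$L$ be its Laplacian. Suppose that its non-sink vertices consist of
\emph{main} vertices $1,\dots,n$ and \emph{auxiliary} vertices, and that the
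auxiliary vertices induce an acyclic digraph. Write $\bar z$ for the
restriction of a vector $z$ to the main vertices, and put
\[
s=\sum_{u\text{ auxiliary}}(L_{uu}-1).
\]
For $v$ main, let $\Pi_{vu}$ be the probability that $v$ is the first main
vertex on a random walk started at $u$, counting $u$ itself. The matrix $\Pi$
is non-negative and is the identity on the main vertices. Its column sums are
at most $1$, with equality if there is no sink. Conditioning on the first step
shows that $\Pi Le_u=0$ for auxiliary $u$. Hence $\Pi Lz$ depends only on
$\bar z$.

Call a configuration $g$ \emph{settled} if $0\le g_u<L_{uu}$ for every
auxiliary $u$. In that case
\begin{equation}\label{settled}
\Pi g-s\le\bar g\le\Pi g,\qquad\deg g\le\deg\Pi g+s .
\end{equation}
Given a configuration $f$, each $\bar z\in\bZ^n$ has a unique integer
extension $z$ for which $f-Lz$ is settled. It is found by division with
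remainder at the auxiliary vertices, taken in topological order. We call it
the \emph{settled extension} of $\bar z$.

\begin{definition}
Let $M,\pi,\sigma$ be as in Theorem~\ref{thm:lattice}. For a rational
$\lambda\ge0$ put $M_\lambda=M+(\lambda/\pi_n)e_ne_n^{t}$, so that
$M_\lambda\pi=\lambda e_n$. We call $H$ a \emph{$(\delta,\lambda)$-model} of
$\Lambda$, with rational \emph{scale} $N$, if
\[
\Pi Lz=NM_\lambda\bar z\quad\text{for all }z,
\qquad\text{and}\qquad N\ge(s+1)/\delta .
\]
We require $H$ to be strongly connected if $\lambda=0$, and to have a global
sink if $\lambda>0$.
\end{definition}

In a model every main vertex has $L_{vv}\ge(\Pi L)_{vv}\ge N\mu_v\ge N/\delta$.

\begin{proposition}\label{prop:models}
Models can be constructed as follows.
\begin{enumerate}
\item For any $G,\Lambda,\delta,\lambda$ one can compute in polynomial time a
model consisting of a weighting $G[m]$ and, if $\lambda>0$, edges from vertex
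$n$ to a sink. It satisfies $m_u/m_v\le(1+\delta)/(1-\delta)$ for all $u,v$.
\item For a code lattice $\Lambda$ one can compute a simple planar model. The
running time and the scale are polynomial in $n$, $1/\delta$, $\lambda$ and
the number of digits of $\delta$ and $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_0$ be a common denominator of $\lambda/\pi_n$ and the entries of $\mu$.
For (1), take a multiple $N\ge1/\delta$ of $N_0$, put $m=N\mu$, and add
$N\lambda/\pi_n$ edges to the sink. There are no auxiliary vertices.

For (2), let $G$ be the directed cycle. By Example~\ref{ex:cycle}, the integer
$h=\lceil4T+\lambda\rceil$ is polynomially bounded, and it exceeds every
diagonal entry of $M_\lambda$. Let $2^k$ be the least power of two that is at
least $N_0h$. We divide the chips leaving each vertex by means of a binary
tree, in the manner of Knuth and Yao \cite{KY}. For each main vertex $v$, cut
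$[0,2^k)$ into consecutive intervals of lengths
\[
2^k-N_0(M_\lambda)_{vv},\qquad N_0\lambda/\pi_n,\qquad N_0\mu_v .
\]
The middle interval is present only if $v=n$ and $\lambda>0$. Label the three
intervals by $v$, by the sink, and by the successor $v+1$ of $v$. Bisect
$[0,2^k)$ repeatedly until every piece lies in one interval. The pieces form a
binary tree with at most two internal nodes on each of $k$ levels. Direct its
edges away from the root, and join each leaf to the vertex given by its label.
Finally join $v$ to the root by $K$ internally disjoint paths of length two,
where $K=\lceil2h(2nk+1)/\delta\rceil$.

The resulting digraph is simple and has the required connectivity. Its
auxiliary part is acyclic, and $s\le2nk$. A random walk from the root reaches
each label with probability proportional to the length of its interval. Hence
$\Pi Le_v=NM_\lambda e_v$ with $N=KN_0/2^k$, and
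$K\ge N\ge K/(2h)\ge(s+1)/\delta$. Leaves with the same label are consecutive,
so the part built for $v$ has a plane drawing with $v$ and $v+1$ on its outer
face. These parts are joined in a ring, so the digraph is planar.
\end{proof}

Our completeness results hold on each of the following classes.

\begin{definition}
A \emph{test class} is one of the following.
\begin{enumerate}
\item The class of simple planar digraphs.
\item Fix any sequence $G_1,G_2,\dots$ of strongly connected digraphs such
that $G_k$ has more than $k$ vertices and is computable in time polynomial in
$k$. The class consists of the weightings $G_k[m]$ with
$m_u/m_v\le1+2^{-n}$ for all $u,v$, where $n$ is the order of $G_k$, with or
without edges from the last vertex to an added sink.
\end{enumerate}
\end{definition}

Below, $\Lambda$ will be a code lattice whose dimension can be increased at
will, and $1/\delta$ and $\lambda$ will be polynomially bounded. The arguments
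remain valid for smaller $\delta$, so in case (2) we may also take
$\delta\le2^{-n}/3$. Proposition~\ref{prop:models} therefore supplies a model
in any test class in polynomial time.

\subsection{$z$-superstables and energy minimizers}\label{sec:energy}

Let $\Lambda\subseteq\bZ^r$ be any lattice of rank $r$. Let $b\in\bZ^r$ be
non-negative and let $t\ge\deg b$ be an integer. Consider the set
\[
P=\{w\in b+\Lambda:\ w\ge0,\ \deg w\le t\}.
\]
By passing to suitably scaled slack variables, the integer points of any
rational simplex can be put in this form once one of them is known. Write
$\tilde w=(w,t-\deg w)$, so that $w\in b+\Lambda$ lies in $P$ exactly when
$\tilde w\ge0$.

Put $\gamma=t+n$, and take a $(\delta,\lambda)$-model with
$\delta\le1/(24\gamma^2)$ and $\lambda\le2\gamma$. For
$\theta\in\{0,\frac12\}^n$ define a configuration $f$ by
\begin{equation}\label{f}
\bar f=\lfloor N(\tilde b+\theta)\rfloor,\qquad
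f_u=0\quad\text{for auxiliary }u .
\end{equation}
Then $0\le f\le D$, since $\bar f\le N\gamma<N/\delta$. The next lemma matches
the ways of firing from $f$ with the points of $P$.

\begin{lemma}\label{lem:match}
With this notation the following hold.
\begin{enumerate}
\item If $z\ge0$ is integral and $f-Lz\ge0$, then
$\bar z=\sigma(b-w)+j\pi$ for some $w\in P$ and $j\in\bZ$.
\item If $w\in P$ and $z$ is the settled extension of $\sigma(b-w)$, then
$g=f-Lz$ satisfies $\|\bar g/N-(\tilde w+\theta)\|\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\bar z=\sigma(x)+j\pi$ and $\varphi=\tilde b+\theta$. Applying
$\Pi$ to $f\ge Lz$, and using $z_n\ge0$, we get
\[
\varphi\ge M_\lambda\bar z\ge M\bar z=M\sigma(x).
\]
The vectors $\varphi$ and $\varphi-M\sigma(x)$ are non-negative and have the
same degree, which is at most $\gamma$. So $\|M\sigma(x)\|\le\gamma$, and (A2)
gives $\|x\|\le2\gamma$. Using (A2) again,
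$\tilde b-\hat x\ge-\frac12-2\gamma\delta>-1$. The left side is the integer
vector $\tilde w$ with $w=b-x$. Hence $w\in P$.

(2) Let $x=b-w$, so that $\|x\|\le t$. By (A2) and (A3),
\[
\|M_\lambda\sigma(x)-\hat x\|\le(1+\lambda)\delta t\le3\gamma^2\delta\le\tfrac18 .
\]
We have $\Pi g=\bar f-NM_\lambda\sigma(x)$. The rounding in \eqref{f} and the
passage from $\Pi g$ to $\bar g$ in \eqref{settled} change $\bar g/N$ by at
most $(1+s)/N\le\frac18$.
\end{proof}

\noindent We can now show that energy minimization solves integer programs.

\begin{theorem}\label{thm:universal}
Take $\lambda=2\gamma$ and $\theta=(\frac12,\dots,\frac12)$, and let $w_0$ be
the lexicographically least point of $P$. Then the energy minimizer $f^*$
equivalent to $f$ satisfies
\[
\lfloor f^*_v/N\rfloor=(w_0)_v\qquad(1\le v\le r).
\]
Moreover, $f$ is $z$-superstable if and only if $w_0=b$.
\end{theorem}

\begin{proof}
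Write $f^*=f-Lz^*$ as in Proposition~\ref{prop:GK}. Since $f\ge0$ we have
$z^*\ge0$. By Lemma~\ref{lem:match}(1), $\bar z^*=\sigma(b-w)+j\pi$ with
$w\in P$. Now
\[
0\le\deg\Pi f^*=\deg\bar f-N\lambda z^*_n/\pi_n ,
\]
so $0\le z^*_n/\pi_n\le\frac12$. By (A3) this ratio is within
$\delta t<\frac12$ of $j$. Hence $j=0$.

By Lemma~\ref{lem:match}(2), the settled extension of $\sigma(b-w_0)$ solves
$Lz\le f$. As $z^*$ is the greatest solution,
$\sigma(b-w_0)\le\sigma(b-w)$, that is, $\sigma(w-w_0)\le0$. If $w\ne w_0$,
then $w-w_0\succ0$ and $\|w-w_0\|\le t$, which contradicts (A4). So $w=w_0$.

The configuration $f^*$ is non-negative and stable, so $z^*$ is the settled
extension of $\sigma(b-w_0)$. Lemma~\ref{lem:match}(2) now gives the formula.
Finally, the settled extension of $0$ is $0$. Hence $z^*=0$ exactly when
$w_0=b$.
\end{proof}

To apply the theorem we encode satisfiability by words of low weight in a
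coset of a code. The idea is that of \cite{BMT}.

\begin{lemma}\label{lem:sat}
Let $\psi$ be a 3-CNF formula with $k$ variables and $l$ clauses, and let
$r\ge5k+15l+2$. In time polynomial in $r$ one can find a code lattice
$\Lambda$ and $b\in\{0,1\}^r$ such that, with $t=\deg b$:
\begin{enumerate}
\item $(b_1,b_2)=(1,0)$, while $(w_1,w_2)=(0,1)$ for all
$w\in P\setminus\{b\}$;
\item $w\mapsto(w_3,w_5,\dots,w_{2k+1})$ is a bijection from $P\setminus\{b\}$
to the satisfying assignments of $\psi$, and it preserves lexicographic order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the variables be $X_1,\dots,X_k$, and add a variable $X_0$. Replace each
clause $C$ by $X_0\vee C$, and add the clauses $\neg X_0\vee X_i$ for
$1\le i\le k$. The new formula is satisfied precisely by the all-true
assignment and by the solutions of $\psi$ with $X_0$ false.

Introduce a group of two coordinates, true and then false, for each of
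$X_0,\dots,X_k$ in turn. Next introduce a group for each clause, with one
coordinate for each assignment of its variables that satisfies it. Any
remaining coordinates belong to no group. Impose two kinds of congruences
modulo $2$. First, each group has odd sum. Second, for each variable $X_i$ of
a clause, the true coordinate of $X_i$ is congruent to the sum of those
coordinates of the clause that make $X_i$ true. Let $\Lambda$ be the solution
set of the corresponding homogeneous congruences, and let $b$ encode the
all-true assignment.

Now $t$ is the number of groups. So a non-negative solution of degree at most
$t$ has a single $1$ in each group and zeros elsewhere. The second kind of
congruence then says that it encodes a satisfying assignment of the new
formula. Conversely, every such assignment gives a point of $P$.
\end{proof}

We also need small representatives above a given bound. Let $L$ be an
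M-matrix and put $a_v=-\sum_{u\ne v}L_{vu}$. For configurations $g$ and
$\ell$, the choice $z=\lceil L^{-1}(\ell+a-g)\rceil$ gives
\begin{equation}\label{round}
\ell\le g+Lz\le\ell+a+D+1 .
\end{equation}

\begin{theorem}\label{thm:energy}
For the digraphs with a global sink in any test class:
\begin{enumerate}
\item it is $\coNP$-complete to decide whether a configuration is
$z$-superstable, whether it is an energy minimizer, and whether it is
critical;
\item it is $\FPNP$-complete to compute the energy minimizer equivalent to a
non-negative configuration, and to compute the stabilization of a non-negative
configuration.
\end{enumerate}
For simple planar digraphs, polynomially many chips suffice.
\end{theorem}

\begin{proof}
The upper bounds follow from Propositions~\ref{prop:GK}
and~\ref{prop:upper}. Apply Theorem~\ref{thm:universal} to the data of
Lemma~\ref{lem:sat}. Since $b$ is the lexicographically greatest point of $P$,
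the configuration $f$ is $z$-superstable if and only if $\psi$ is
unsatisfiable. With Proposition~\ref{prop:GK} this proves (1).

From $f^*$ we read off the lexicographically least satisfying assignment of
$\psi$, or learn that there is none. That problem is $\FPNP$-complete by
Krentel's theorem \cite{Krentel}. Finally, use \eqref{round} to find
$c\ge D+1$ equivalent to $D-f$. Its stabilization is critical, so it equals
$D-f^*$. For a simple digraph, both $f$ and $c$ have polynomially bounded
entries.
\end{proof}

The energy of \cite{BS} was defined for symmetric matrices. Symmetry alone
does not make minimization easier.

\begin{corollary}
If the graphs $G_k$ are undirected, then the completeness statements of
Theorem~\ref{thm:energy} hold for symmetric M-matrices whose off-diagonal
support is some $G_k$. In particular they hold for symmetric tridiagonal
M-matrices.
\end{corollary}

\begin{proof}
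The Laplacian $L$ of the model is $L_{G_k}\diag(m)$ plus a diagonal matrix. So
$\diag(m)L$ is a symmetric M-matrix. The systems $Lz\le f$ and
$\diag(m)Lz\le\diag(m)f$ have the same solutions, and the proof above applies.
\end{proof}

The \emph{identity} of the sandpile group is the critical configuration
equivalent to $0$.

\begin{corollary}
Computing the identity of the sandpile group of a simple planar digraph with a
global sink is $\FPNP$-complete.
\end{corollary}

\begin{proof}
Let $H$ and $f$ be as in the proof of Theorem~\ref{thm:energy}. By
\eqref{round} there is a polynomially bounded $h\ge0$ with $D+h$ equivalent to
$f$. At each vertex $v$ attach $h_v$ pairs of new vertices $u,u'$ with edges
$u\to u'$, $u'\to u$ and $u\to v$. Let $L^+$ and $D^+$ belong to the new
digraph. Its identity is $L^+z$, where $z$ is the greatest integer solution of
$L^+z\le D^+$. On a new pair the inequalities are $2z_u-z_{u'}\le1$ and
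$z_{u'}\le z_u$, with greatest solution $z_u=z_{u'}=1$. On $H$ they then read
$Lz\le D+h$. So the identity restricts to $D-f^*$ on $H$. The upper bound
follows from Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Recurrent configurations and reachability}\label{sec:reach}

We now turn to strongly connected digraphs. One non-negative configuration is
\emph{reachable} from another if a sequence of legal firings leads to it. It
is \emph{recurrent} if it is reachable from itself by a non-empty sequence.

\begin{theorem}\label{thm:reach}
For the strongly connected digraphs in any test class, recurrence and
reachability are $\coNP$-complete, and halting is $\NP$-complete.
\end{theorem}

\begin{proof}
Reachability is in $\coNP$ by \cite{HKT}. So is recurrence, which asks whether
$c$ is reachable from one of its immediate successors. Halting is in $\NP$ by
\cite{FL}.

Take the data of Lemma~\ref{lem:sat} and a model with $\lambda=0$. Define $f$
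by \eqref{f}, with $\theta_2=0$ and $\theta_v=\frac12$ for $v\ne2$. Then
$f_2=0$. The configuration
\[
c=D-f+e_2
\]
is non-negative, and vertex $2$ is the only one that can fire. So $c$ is
recurrent if and only if it is reachable from $c-Le_2$. The game from a
recurrent configuration does not halt. It therefore suffices to show that the
game from $c$ halts if $\psi$ is satisfiable, and that $c$ is recurrent
otherwise.

First suppose that $w\in P\setminus\{b\}$. As $w_2=1$, we have
$\tilde w+\theta\ge\frac12$. By Lemma~\ref{lem:match}(2), $f$ is equivalent to
a settled $g$ with $\bar g\ge N/4\ge1$. So $D-c=f-e_2$ is effective, and the
game halts by \eqref{halts}.

Now suppose that $P=\{b\}$. Let $p_H$ be the period vector of the model. Take
a maximal legal sequence from $c$ whose firing vector $x$ satisfies
$x\le p_H$. Put $z=p_H-x\ge0$ and $g=f-Lz$, so that $c-Lx=D-g+e_2$. If
$z_u>0$, then $u$ cannot fire, so $g_u\ge(e_2)_u$. If $z_u=0$, then
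$g_u\ge f_u\ge0$. Thus $g\ge0$, and Lemma~\ref{lem:match}(1) gives
$\bar z=j\pi$. It follows that $\Pi g=\bar f$, and so $g_2\le f_2=0$. This
forces $z_2=0$, whence $\bar z=0$. If $z\ne0$, the first auxiliary vertex $u$
in topological order with $z_u>0$ would have $g_u=-L_{uu}z_u<0$. Hence $z=0$.
So $x=p_H$, and the sequence returns to $c$.
\end{proof}

\subsection{Degrees and ranks}\label{sec:degree}

The \emph{covering radius} $R$ of a binary linear code of length $r$ is the
greatest Hamming distance from a word to the code. McLoughlin \cite{McL}
proved that deciding whether $R\le k$ is $\Pi_2^p$-complete. Adding
unconstrained coordinates does not change $R$, so $r$ may be increased at
will.

Let $\Lambda$ be the corresponding code lattice. Put $\eps=1/(12n)$ and take
$\delta\le\eps/(4n)$. In any model we then have $s+1\le N\eps$. The map
$F(x)=(M\sigma(x))'$ extends linearly to $\bR^r$. By (A2) it satisfies
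$\|F(x)-x\|\le\delta\|x\|$, so it is invertible.

\begin{lemma}\label{lem:cover}
Let $\varphi\in\bR^r$.
\begin{enumerate}
\item Some $\chi\in\varphi+F(\Lambda)$ satisfies $\chi\ge\eps$ and
$\deg\chi\le r+R+3r\eps$.
\item Let $b\in\{0,1\}^r$ be at distance $R$ from the code, and suppose that
$b+1-3\eps\le\varphi\le b+1-2\eps$. Then every non-negative
$\chi\in\varphi+F(\Lambda)$ has $\deg\chi\ge r+R-4r\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reducing modulo $F(2\bZ^r)$, we may assume $\|\varphi\|\le1+\delta$. Let
$y=\lfloor\varphi-2\eps\rfloor$, and choose a $0/1$ vector $w\in y+\Lambda$ of
degree at most $R$. Then $x=y-w$ has norm at most $3$. So
$\chi=\varphi-F(x)$ is within $3\delta\le\eps$ of $w+(\varphi-y)$. The entries
of $\varphi-y$ lie between $2\eps$ and $1+2\eps$, and the claim follows.

(2) Write $\chi=\varphi-F(x)$. As $R\le r$, we may assume $\deg\chi\le2r$.
Then $\|F(x)\|\le2r$, so $\|x\|\le4r$ and $\|F(x)-x\|\le\eps$. With $w=b-x$ we
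obtain
\[
w+1-4\eps\le\chi\le w+1-\eps .
\]
The right inequality shows that the integer vector $w$ is non-negative. Since
$w\in b+\Lambda$, it has degree at least $R$. Now sum the left inequality.
\end{proof}

\begin{lemma}\label{lem:degree}
Each of the following numbers is within $N/3$ of $N(r+R)$:
\begin{enumerate}
\item the largest degree of a $z$-superstable configuration in a
$(\delta,\eps)$-model;
\item the largest degree $d_0$ of a non-effective configuration in a
$(\delta,0)$-model.
\end{enumerate}
\end{lemma}

\begin{proof}
For the upper bounds let $f$ be any configuration, and apply
Lemma~\ref{lem:cover}(1) to $\varphi=(\Pi f)'/N$. Write $\chi=\varphi-F(x)$.
For $j\in\bZ$, let $z$ be the settled extension of $\sigma(x)+j\pi$, and let
$g=f-Lz$. Then $(\Pi g)'=N\chi\ge N\eps$. By \eqref{settled}, $g\ge0$ as soon
as $(\Pi g)_n\ge N\eps$ too.

In case (1), increasing $j$ by one lowers $(\Pi g)_n$ by $N\eps$. Choose $j$
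so that this entry lies in $[N\eps,2N\eps)$. Then $g\ge0$ and
$\deg g\le N(r+R+3n\eps)$. By Proposition~\ref{prop:GK}, $g=f^*+Ly$ with
$y\ge0$. The column sums of $L$ are non-negative, so $\deg f^*\le\deg g$. In
case (2) we have $\deg\Pi g=\deg f$. If $\deg f\ge N(r+R+3n\eps)$, then
$(\Pi g)_n\ge3N\eps$, and so $f$ is effective.

For the lower bounds take $b$ as in Lemma~\ref{lem:cover}(2). Let $f$ equal
$\lfloor N(b+1-2\eps)\rfloor$ on the first $r$ main vertices and $0$ on the
auxiliary vertices, with $f_n$ arbitrary. If $g\ge0$ is equivalent to $f$,
then that lemma applies to $\chi=(\Pi g)'/N$, and
\[
\deg g\ge N\deg\chi\ge N(r+R-4r\eps).
\]
In case (1), take $g=f^*$. In case (2), choose $f_n$ so that $\deg f$ is the
largest integer less than this bound. Equivalence preserves degree, so $f$ is
not effective, and $\deg f\ge N(r+R-4n\eps)$. Since $4n\eps=\frac13$, the
lemma follows.
\end{proof}

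Following \cite{BN}, a configuration $f$ on a strongly connected digraph has
\emph{rank} at least $d\ge0$ if $f-g$ is effective for every configuration
$g\ge0$ of degree $d$.

\begin{theorem}\label{thm:degree}
In any test class, with the integer $d$ part of the input:
\begin{enumerate}
\item for digraphs with a global sink, it is $\Sigma_2^p$-complete to decide
whether some $z$-superstable configuration has degree at least $d$, and
whether some critical configuration has degree at most $d$;
\item for strongly connected digraphs, it is $\Sigma_2^p$-complete to decide
whether some non-negative configuration of degree at most $d$ gives an
infinite game;
\item for strongly connected digraphs, it is $\Pi_2^p$-complete to decide
whether a configuration has rank at least $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds hold because $z$-superstability is in $\coNP$, while
effectiveness, being the feasibility of an integer program, is in $\NP$.

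Given a code and an integer $k$, put $d_1=\lceil N(r+k+\frac12)\rceil$. Each
number in Lemma~\ref{lem:degree} is at least $d_1$ if and only if $R>k$.
Together with the duality of Proposition~\ref{prop:GK}, this proves (1).

For (2), we claim that the least number of chips in an infinite game is
$\deg D-d_0$. By \eqref{halts} this is true if negative entries are allowed.
In an infinite game the entries stay bounded, since they are bounded below and
have constant sum. So the out-neighbors of a vertex that fires infinitely
often also fire infinitely often, and hence every vertex fires. A vertex that
has fired remains non-negative. Thus every infinite game reaches a
non-negative configuration, which proves the claim.

For (3), take $d=\lceil N(2r+1)\rceil>d_0$ and any $f$ of degree $d+d_1$.
Every configuration of degree $d$ is effective. So as $g\ge0$ runs over the
configurations of degree $d$, the difference $f-g$ runs over all classes of
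degree $d_1$. Removing chips from a non-effective configuration leaves it
non-effective. Hence $f$ has rank at least $d$ if and only if $d_1>d_0$, that
is, if and only if $R\le k$.
\end{proof}

\subsection{Spanning trees and parking functions}

Let $H$ be a digraph with a global sink. Its $z$-superstable configurations,
its parking functions and its spanning trees directed towards the sink are all
counted by $\det L$. Parking functions are in efficient bijection with these
trees \cite{CP}. Guzm\'an and Klivans \cite{GK} give an example in which the
parking functions and the $z$-superstable configurations differ. We close by
showing that, under standard complexity assumptions, no efficient construction
passes from the former to the latter.

\begin{corollary}\label{cor:trees}
Consider simple planar digraphs with a global sink.
\begin{enumerate}
\item If $z$-superstable configurations can be recognized in polynomial time,
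then $\mathsf P=\NP$.
\item If a polynomial-time algorithm maps the spanning trees of each digraph
onto its $z$-superstable configurations, then $\NP=\coNP$.
\item If the number of $z$-superstable configurations of degree $d$ is a
$\#\mathsf P$ function of the digraph and $d$, then $\NP=\coNP$. In particular
this conclusion holds if the degree is equidistributed with a polynomial-time
statistic on spanning trees.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:energy}. In (2), a spanning tree would
certify $z$-superstability, placing a $\coNP$-complete problem in $\NP$. In
(3), the existence of a $z$-superstable configuration of degree at least $d$
would be in $\NP$. Theorem~\ref{thm:degree} would then give
$\Sigma_2^p=\NP$.
\end{proof}

\end{document}
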